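\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Expl}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\coh}{coh}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\modR}{\text{mod-}R}

\title[Versal deformations and spherical functors]{On versal non-commutative deformations and spherical functors on Calabi-Yau threefolds}
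\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the versal non-commutative deformation of a simple collection on a Calabi-Yau threefold
gives a spherical functor.
With values in the whole derived category, this happens exactly when the deformation algebra is finite dimensional.
With values in the subcategory generated by the collection, it happens exactly when the algebra is
noetherian of Krull dimension at most one.
For a connected collection with any other noetherian deformation algebra, the functor is fully faithful.
\end{abstract}

\maketitle

\section{introduction}

We shall give a necessary and sufficient condition for the versal non-commutative (NC) deformation of a
simple collection on a Calabi-Yau threefold to define a spherical functor.
The condition involves only the size of the base ring, and the deformation is not required to terminate.

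Let $X$ be a smooth projective threefold over a field $\Bbbk$.
Let $F_1,\dots,F_r$ be coherent sheaves with $\dim \Hom(F_i,F_j)=\delta_{ij}$ such that
$F=\bigoplus F_i$ satisfies $F\otimes\omega_X\cong F$.
Kawamata \cite{Ka} constructed their versal NC deformation $F_R$ over a complete algebra $R$ by iterated extensions.
Tensoring with $F_R$ gives a functor
\[
\Phi: D^b(\modR)\to D^b(\coh(X)),
\]
where $\modR$ is the category of finite dimensional right modules.
He proved that $\Phi$ is spherical under two hypotheses (\cite{Ka}~Theorems~6.5 and 6.6):
$\dim R<\infty$, and $\Hom(F_i,F_R)\ne 0$ for every $i$.
The second one makes $F_R$ a relative spherical object, so that $\Ext^p(F_R,F)$ is concentrated in two degrees.
It forces $R$ to be self-injective, and it already fails for a pair of spherical sheaves
(Example~\ref{Kronecker}).

Twists of this kind go back to Seidel and Thomas \cite{ST}, Toda \cite{To1},
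and Donovan and Wemyss \cite{DW1}.
Bodzenta and Bondal \cite{BB1} constructed the spherical functors attached to flops.
Donovan and Wemyss \cite{DW2} and Godinho \cite{Go} treated contraction algebras of positive dimension, again
assuming that the relevant $\Ext$ groups are concentrated in two degrees.
Zhang \cite{Zh} recently proved that restriction along a map of dg algebras is spherical if and only if the fibre of the map is an
invertible bimodule, and verified this for truncations of derived quotients having a period.
Several of these works allow singular or higher dimensional varieties, which we do not consider.
On the other hand, we need no contraction, no periodicity and no concentration of $\Ext$ groups.

Let $\cC$ be the triangulated subcategory generated by the $F_i$.
Our results are the following (Theorems~\ref{main} and \ref{global}).
\begin{enumerate}
\item $\Phi: D^b(\modR)\to D^b(\coh(X))$ is spherical if and only if $\dim R<\infty$.
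\item $\Phi: D^b(\modR)\to\cC$ is spherical if and only if $R$ is noetherian of Krull dimension at most $1$.
The twist is then an auto-equivalence of the largest subcategory of $D^b(\coh(X))$ on which the adjoints of $\Phi$ are defined.
\item If the collection is connected and $R$ is noetherian of Krull dimension greater than $1$, then $\Phi$ is fully faithful.
\end{enumerate}
Thus Kawamata's second hypothesis is superfluous for the sphericity of $\Phi$, the first one is necessary,
and (2) says what remains true without it.
Statements (2) and (3) hold in any Calabi-Yau category of dimension $3$, and so apply to every quiver with potential.
Statements (1) and (2) are false in every dimension greater than $3$ (Example~\ref{higher}).

Two known facts guided us.
A finite dimensional Jacobian algebra need not be self-injective, but it is always Gorenstein (\cite{KR}, \cite{Am}).
Also, by Hopf's theorem on ends and Poincar\'e duality, the universal cover of a closed $3$-manifold
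is a homotopy $S^3$, a homotopy $S^2$ or contractible, unless its homology is infinitely generated.
We obtain the same alternatives, with $R$ in the role of the group algebra.
Neither fact is used in the proofs.

In \S 2, we define $\Phi$ and determine where its adjoints exist.
In \S 3, we construct a derived version of the tower of universal extensions.
In \S 4, we prove that if the adjoints exist, then $\Phi$ is either spherical or fully faithful on each connected
component (Theorem~\ref{dichotomy}).
The two cases are distinguished by a central idempotent of $R$ coming from Serre duality.
In \S 5, we show that the adjoints exist whenever $R$ is noetherian.
In \S 6, we prove conversely that sphericity makes $R$ noetherian of dimension at most $1$,
by showing that a ring of quotients of $R$ is artinian.
The main theorems and examples are in \S 7.

Modules are right modules unless otherwise stated, noetherian means noetherian on both sides, and
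Krull dimension is that of Gabriel and Rentschler (\cite{MR}~Chapter~6).
We write $V^*$ for the $\Bbbk$-dual.
We often use that inverse limits are exact on towers of finite dimensional vector spaces.

\section{the functor of a versal deformation}

We work in a setting which is stable under passing to the opposite category.
Let $\cD$ be a $\Bbbk$-linear triangulated category with a dg enhancement, such that
$\bigoplus_p\Hom(a,b[p])$ is finite dimensional for all $a,b$.
We assume that $\cD$ has a Serre functor, and write it as $\nu[3]$, so that
\[
\Hom(a,b)^*\cong\Hom(b,\nu a[3]).
\]
The Serre functor lifts to the enhancement, since it represents the dual of the diagonal bimodule.
For a smooth projective threefold we take $\cD=D^b(\coh(X))$ and $\nu=\bullet\otimes\omega_X$.

\begin{Defn}
A {\em simple collection of Calabi-Yau type} is a set of objects $\{F_i\}_{i=1}^r$ of $\cD$ such that
$\dim\Hom(F_i,F_j)=\delta_{ij}$, $\Hom(F_i,F_j[p])=0$ for $p<0$, and $\nu F\cong F$ for $F=\bigoplus F_i$.
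It is {\em connected} if it cannot be divided into two non-empty parts with no non-zero morphisms of any degree between them.
\end{Defn}

We fix such a collection. The functor $\nu$ permutes the $F_i$.
It preserves each connected component, because $\Hom(F_i,\nu F_i[3])\ne0$.

We recall some standard facts.
Let $\cC\subset\cD$ be the triangulated subcategory generated by the $F_i$.
The extension closure $\cA$ of the $F_i$ is the heart of a bounded t-structure on $\cC$.
It is a finite length category whose simple objects are the $F_i$ (see \cite{KN}).
The iterated universal extensions $F^{(m)}$ of $F$ in $\cA$ form the versal NC deformation, whose base ring is
$R=\varprojlim\End(F^{(m)})$ (\cite{Ka}~Theorem~4.8).
This is a quotient of the completed path algebra of a finite quiver by a closed ideal.
Let $M$ be its radical and $e_1,\dots,e_r$ its vertex idempotents.
Then $M$ is finitely generated on either side, $R_m=R/M^{m+1}$ is finite dimensional, and $R=\varprojlim R_m$.

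The object $F^{(m)}$ is the projective cover of $F$ among the objects of Loewy length at most $m+1$.
Hence $\varinjlim\Hom(F^{(m)},\bullet)$ is an equivalence from $\cA$ to the category $\modR$ of finite dimensional modules,
whose quasi-inverse is the tensor product with the versal family (cf.\ \cite{To2}~\S 6, \cite{BB2}).
We identify these categories, so that $F^{(m)}=R_m$ and $F_i=e_iR/e_iM$.
Pro-objects of $\cA$ are identified with pseudocompact modules by taking inverse limits (\cite{Ga}).

Let $\cB=D^b(\cA)=D^b(\modR)$.
For any surjection $y\to R_m$ in $\cA$, the projection $R_l\to R_m$ lifts to $y$ for large $l$.
Therefore $\varinjlim\Ext^p_{\cA}(R_m,\bullet)=0$ for $p>0$, and
\begin{equation}\label{HB}
H^p(x)\cong\varinjlim\Hom_{\cB}(R_m,x[p])\qquad(x\in\cB).
\end{equation}

The inclusion of $\cA$ extends to a t-exact functor
\[
\Phi:\cB\to\cC\subset\cD.
\]
For sheaves, it is induced by the exact inclusion $\cA\subset\coh(X)$, and is the functor of the introduction.
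In general, the truncation $\tau_{\le0}$ of the full dg subcategory on the objects of $\cA$ is quasi-equivalent to $\cA$.
Its inclusion extends to bounded complexes, kills the acyclic ones, and so descends to $\cB$.
This construction is functorial, hence $\Phi$ commutes with $\nu$.

\begin{Rem}\label{dual}
(1) The $F_i$ also form a simple collection of Calabi-Yau type in $\cD^{op}$.
Passing to $\cD^{op}$ replaces $R$ by $R^{op}$ and exchanges the left and right adjoints of $\Phi$.
We refer to this as {\em symmetry}.

(2) The ring $R$, the categories $\cB,\cC$ and the functor $\Phi:\cB\to\cC$ are the products of those attached to the
connected components of the collection.
\end{Rem}

For a finitely generated $M$-adically complete module $Y$ and $a\in\cD$, we put
\[
E^p(Y,a)=\varinjlim_m\Hom_{\cD}(Y/YM^m,a[p]),\qquad E^p(a)=E^p(R,a).
\]
If $\dim R<\infty$, then $E^p(a)=\Hom(F_R,a[p])$.

\begin{Lem}\label{Serre}
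Let $y\in\cA$.

(1) $E^p(Y,y)=0$ unless $0\le p\le3$, and $E^0(Y,y)=\Hom_R(Y,y)$. Moreover $E^1(y)=0$.

(2) For $q=0,1$, there are natural isomorphisms $E^{3-q}(Y,\nu y)^*\cong\Ext^q_R(y,Y)$.
\end{Lem}

\begin{proof}
For $y,y'\in\cA$, the group $\Hom_{\cD}(y',y[p])$ vanishes for $p<0$, hence for $p>3$ by Serre duality.
It is equal to $\Ext^p_{\cA}(y',y)=\Ext^p_R(y',y)$ for $p=0,1$.
Together with (\ref{HB}), this gives (1).

By Serre duality, the left hand side of (2) is $\varprojlim\Ext^q_R(y,Y/YM^m)$.
Write $y=P/N$ with $P$ free of finite rank.
Then $N$ is finitely generated, because it contains some $PM^c$.
The groups $\Ext^q_R(y,\bullet)$ for $q=0,1$ are the kernel and the cokernel of $\Hom_R(P,\bullet)\to\Hom_R(N,\bullet)$.
These two functors commute with inverse limits and have finite dimensional values on the $Y/YM^m$, hence (2).
\end{proof}

\begin{Lem}\label{representable}
For $a\in\cD$, the functor $\Hom(\Phi(\bullet),a)$ on $\cB$ is represented by an object $Ga$ if and only if
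$\bigoplus_pE^p(a)$ is finite dimensional.
In this case $H^p(Ga)\cong E^p(a)$.
\end{Lem}

\begin{proof}
The necessity and the formula follow from (\ref{HB}).

For a right dg module $h$ over the enhancement of $\cB$, write $h^p(x)=H^p(h(x))$ and $E^p(h)=\varinjlim h^p(R_m)$.
Suppose that $h^p(F)=0$ for $p\ll0$ and that $d=\sum_p\dim E^p(h)$ is finite.
We prove by induction on $d$ that $h$ is quasi-isomorphic to a representable module.
This applies to $h=\RHom(\Phi(\bullet),a)$.

If all $h^p(F)$ vanish, then $h$ is acyclic.
Otherwise take the least $p$ with $h^p(F)\ne0$.
Then $h^p$ is left exact on $\cA$.
Using free presentations over the $R_m$, we get $h^p\cong\Hom_R(\bullet,y)$ on $\cA$ for the module $y=E^p(h)$.
Thus $0\ne y\in\cA$.
The identity of $y$ defines a morphism from the module represented by $y[-p]$ to $h$ which is bijective on $E^p$.
By (\ref{HB}), its cone satisfies our assumptions with $d-\dim y$ in place of $d$.
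Hence the cone is representable, and so is $h$.
\end{proof}

Let $\cD_F\subset\cD$ be the full subcategory of the objects $a$ such that both
$\Hom(a,\Phi(\bullet))$ and $\Hom(\Phi(\bullet),a)$ are representable.
We denote the representing objects by $La$ and $Ga$.
By the lemma and symmetry, $\cD_F$ is triangulated, and we obtain:

\begin{Cor}\label{adjoints}
(1) If $\dim R<\infty$, then $\cD_F=\cD$.

(2) $\cC\subset\cD_F$ if and only if $\Hom(R/M,R)$ and $\Ext^1(R/M,R)$ are finite dimensional,
both over $R$ and over $R^{op}$. \qed
\end{Cor}

When $\cC\subset\cD_F$, the functors $L,G:\cD_F\to\cB$ are the left and right adjoints of $\Phi$.
They lift to the enhancements together with the units and counits, so that cones of these morphisms are again exact functors.

\begin{Defn}
Let $\cD'\subset\cD$ be a triangulated subcategory containing $\cC$.
The functor $\Phi:\cB\to\cD'$ is {\em spherical} if $\cD'\subset\cD_F$ and the morphisms
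\begin{equation}\label{sph}
L\oplus G\to G\Phi L,\qquad L\Phi G\to L\oplus G
\end{equation}
given by the units and by the counits are isomorphisms on $\cD'$.
\end{Defn}

This is Kuznetsov's form of the definition (\cite{Ku}~\S 2).
By \cite{AL}~Theorem~5.1, the conditions on (\ref{sph}) hold if and only if the twist
$T=\text{Cone}(\Phi G\to\text{Id})$ and the cotwist $\text{Cone}(\text{Id}\to G\Phi)[-1]$ are auto-equivalences
of $\cD'$ and $\cB$.
Symmetry exchanges the two morphisms in (\ref{sph}).

\section{iterated derived extensions}

A universal extension kills $\Ext^1(\bullet,F)$.
We now kill the extensions of all positive degrees.
The resulting tower plays the role of the derived NC deformation of \cite{ELO} (see also \cite{Bo}, \cite{HK}),
but we need only its elementary properties.

Put $\Gamma_0=F$, and define $\Gamma_{m+1}$ by the distinguished triangle
\[
\Gamma_{m+1}\to\Gamma_m\to V_m=\bigoplus_{p\ge1}\bigoplus_j\Hom(\Gamma_m,F_j[p])^*\otimes F_j[p],
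\]
whose second arrow is the coevaluation.
Since $V_m[-1]\in\cC^{\le0}$, we have $\Gamma_m\in\cC^{\le0}$.
We regard $\Gamma=\{\Gamma_m\}$ as a pro-object of $\cC$.
By the construction, $\nu\Gamma\cong\Gamma$.

\begin{Prop}\label{tower}
(1) $H^0(\Gamma)\cong R$ as pro-objects of $\cA$.

(2) $\varinjlim\Hom(\Gamma_m,a[p])\cong H^p(a)$ for $a\in\cC$.

(3) The functor $H^0$ induces a bijection $\End(\Gamma)\to\End_R(R)=R$.
\end{Prop}

\begin{proof}
The map $\Hom(V_m,F_j[p])\to\Hom(\Gamma_m,F_j[p])$ is surjective for $p\ge1$ and bijective for $p=1$,
and $\Hom(V_m,F_j)=0$.
Therefore $\Hom(\Gamma_m,F_j[p])\to\Hom(\Gamma_{m+1},F_j[p])$ is zero for $p\ne0$ and bijective for $p=0$.
It follows that $\varinjlim\Hom(\Gamma_m,y[p])=0$ for $y\in\cA$ and $p\ne0$,
and that the functor $\varinjlim\Hom(\Gamma_m,\bullet)=\varinjlim\Hom(H^0(\Gamma_m),\bullet)$ is exact on $\cA$.
So $H^0(\Gamma)$ is a projective pro-object, and the morphism $H^0(\Gamma)\to F$ lifts to $H^0(\Gamma)\to R$.
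The induced morphism of exact functors on $\cA$ is bijective on the $F_j$, hence is an isomorphism.
This proves (1).

By the vanishing just proved, $\varinjlim\Hom(\Gamma_m,\bullet)$ inverts both arrows in
$a\leftarrow\tau_{\le0}a\to H^0(a)$.
This gives (2).
Taking $a=\Gamma_l$ and the inverse limit over $l$, we obtain (3).
\end{proof}

The following is a form of Nakayama's lemma.

\begin{Lem}\label{Nakayama}
Let $h$ be a covariant cohomological functor from $\cC$ to vector spaces, and write $h^p(a)=h(a[p])$.
If $h^p(F)\ne0$ and $h^q(F)=0$ for all $q>p$, then $\varprojlim h^p(\Gamma_m)\ne0$.
\end{Lem}

\begin{proof}
The functor $h^{p+1}$ vanishes on $\cC^{\le0}$, so $h^p(V_m)=0$.
Hence all the maps $h^p(\Gamma_{m+1})\to h^p(\Gamma_m)$ are surjective, and the limit surjects onto $h^p(F)$.
\end{proof}

\section{spherical functors and equivalences}

In this section we assume that $\cC\subset\cD_F$, and show that only two behaviors of $\Phi$ are possible.
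Let $\eta:\text{Id}\to\Phi L$ and $\epsilon:L\Phi\to\text{Id}$ be the unit and the counit.
We denote the components of the first morphism in (\ref{sph}) by
\[
\alpha:L\to G\Phi L,\qquad\beta=G\eta:G\to G\Phi L.
\]

\begin{Lem}\label{split}
There is a morphism $\rho:G\Phi L\to G$ of functors on $\cD_F$ such that $\rho\beta=\mathrm{id}$.
\end{Lem}

\begin{proof}
Since $\Phi$ commutes with $\nu$, we have isomorphisms
\[
\Hom(x,Ga)\cong\Hom(\Phi x,a)\cong\Hom(a,\Phi\nu x[3])^*\cong\Hom(La,\nu x[3])^*,
\]
natural in $x\in\cB$ and $a\in\cD_F$.
By the Yoneda lemma, every morphism $g:La\to La'$ in $\cB$ thus induces a morphism $\bar g:Ga\to Ga'$.
This assignment preserves compositions, and $\overline{Lf}=Gf$ for $f:a\to a'$.
Let $\rho_a$ be the morphism induced by $\epsilon_{La}:L\Phi La\to La$.
The naturality of $\rho$ follows from that of $\epsilon$, and
$\rho_a\circ G\eta_a=\text{id}$ follows from $\epsilon_{La}\circ L\eta_a=\text{id}$.
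\end{proof}

For an exact functor $Z:\cC\to\cB$, we put $\hat H^p(Z)=\varprojlim H^p(Z\Gamma_m)$.
The ring $\End(\Gamma)=R$ acts on this right $R$-module, which is therefore an $R$-bimodule.
Morphisms of functors induce homomorphisms of bimodules.

\begin{Lem}\label{compute}
(1) $\hat H^0(L)\cong R$ as bimodules, and $\hat H^p(L)=0$ for $p\ne0$.

(2) $\hat H^0(\alpha)$ is bijective, and $\hat H^p(G\Phi L)=0$ for $p<0$ and for $p=1$.

(3) $\hat H^p(\beta)$ is injective for all $p$, and bijective for $p\ne0$.
\end{Lem}

\begin{proof}
(1) The truncation $\Gamma\to H^0(\Gamma)$ is adjoint to a morphism $L\Gamma\to H^0(\Gamma)\cong\{R_m\}$
of pro-objects of $\cB$.
The induced map $\varinjlim\Hom_{\cB}(R_m,x)\to\varinjlim\Hom(\Gamma_m,\Phi x)$ is bijective
for $x\in\cA[p]$ by (\ref{HB}) and Proposition~\ref{tower}, hence for all $x\in\cB$.
So $L\Gamma\cong\{R_m\}$, and $\eta_\Gamma$ is identified with the truncation.

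(2) By the proof of (1), $\hat H^p(G\Phi L)=\varprojlim H^p(G\Phi R_m)=\varprojlim E^p(R_m)$.
The unit $y\to H^0(G\Phi y)$ is bijective for $y\in\cA$, and the vanishing follows from Lemma~\ref{Serre}.

(3) The injectivity follows from Lemma~\ref{split}, and by (2) it remains to prove the surjectivity for $p\ge2$.
The triangles $\tau_{<0}\Gamma_m\to\Gamma_m\to H^0(\Gamma_m)$ show that the cokernel of $\hat H^p(\beta)$
is contained in $\varprojlim H^{p+1}(G\tau_{<0}\Gamma_m)$.
By Lemmas~\ref{Serre} and \ref{representable}, we have $G(\cA)\subset\cB^{\le3}$,
hence $G(\cC^{\le-1})\subset\cB^{\le2}$.
So this limit vanishes for $p\ge2$.
\end{proof}

\begin{Thm}\label{dichotomy}
Assume that the collection is connected and that $\Phi:\cB\to\cC$ has both adjoints.
Then $\Phi:\cB\to\cC$ is either spherical or an equivalence, and not both.
\end{Thm}

\begin{proof}
The idempotent $\beta\rho$ acts on $\hat H^0(G\Phi L)\cong R$ as an endomorphism of bimodules.
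So it is the multiplication by a central idempotent $e\in R$, and $\hat H^0(\beta)$ identifies $\hat H^0(G)$ with $eR$.

We claim that $e=0$ or $e=1$.
Since the rings $e_iRe_i$ are local, $e=\sum_{i\in I}e_i$ for a subset $I$.
There are no extensions of degree $1$ between $\{F_i\}_{i\in I}$ and the other $F_j$, in either direction.
Since $G$ commutes with $\nu$ and $\nu\Gamma\cong\Gamma$, the pro-object $H^0(G\Gamma)=eR$ is invariant under $\nu$.
So is its top $\bigoplus_{i\in I}F_i$.
Serre duality now shows that there are no morphisms of degree $2$ or $3$ between the two parts either.
The claim follows from the connectedness.

We note that a morphism of enhanced exact functors $\cC\to\cB$ which is bijective on all $\hat H^p$ is an isomorphism.
Indeed its cone $Z$ satisfies $\hat H^p(Z)=0$ for all $p$, so that $ZF=0$ by Lemma~\ref{Nakayama}.

If $e=1$, then Lemma~\ref{compute} shows in this way that $\beta=G\eta$ is an isomorphism on $\cC$.
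An object $a\in\cC$ with $Ga=0$ is zero, because $\Hom(F,a[p])=0$ for all $p$.
Hence $\eta$ is an isomorphism on $\cC$, and then so is $\Phi\epsilon$.
Since $\Phi$ commutes with the $H^p$, the morphism $\epsilon$ is an isomorphism as well.
Thus $\Phi$ is an equivalence.

If $e=0$, then the same lemma shows that $(\alpha,\beta):L\oplus G\to G\Phi L$ is an isomorphism on $\cC$.
So if $\Phi$ is not an equivalence, then the first morphism in (\ref{sph}) is an isomorphism,
and by symmetry so is the second.
Finally, an equivalence is not spherical, since its cotwist is zero.
\end{proof}

The sphericity extends beyond $\cC$:

\begin{Prop}\label{extend}
If $\Phi:\cB\to\cC$ is spherical, then so is $\Phi:\cB\to\cD_F$.
\end{Prop}

\begin{proof}
By symmetry, it is enough to consider $\gamma=(\alpha,\beta)$.
For $a\in\cD_F$, take a distinguished triangle $a'\to a\to b$ whose second arrow is $\eta_a$.
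Then $b=\Phi La\in\cC$ and $a'\in\cD_F$.
The morphism $L\eta_a$ is split injective by adjunction, hence so is $G\Phi L\eta_a$, and
$G\eta_a$ is split injective by Lemma~\ref{split}.
So we have exact sequences
\[
0\to H^p(Za)\to H^p(Zb)\to H^{p+1}(Za')\to0
\]
both for $Z=L\oplus G$ and for $Z=G\Phi L$.
Since $\gamma_b$ is an isomorphism, $\gamma_a$ is injective and $\gamma_{a'}$ is surjective on cohomology.
The injectivity has been proved for every object of $\cD_F$, in particular for $a'$.
Therefore $\gamma_{a'}$ is an isomorphism, and so is $\gamma_a$.
\end{proof}

\section{noetherian deformation algebras}

We will prove that the adjoints exist as soon as $R$ is noetherian.
In that case $\Ext^1_R(R/M,R)$ is a finitely generated left module, and we have to see that it is finite dimensional.

We use the following facts on a semiprime noetherian ring $\Lambda\ne0$ (\cite{MR}~\S\S 2.3, 6.3).
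Every essential right ideal contains a regular element.
An element $u$ is regular if and only if $u\Lambda$ is essential, and then
$\Lambda/u\Lambda$ has smaller Krull dimension than $\Lambda$.

\begin{Lem}\label{parameter}
Let $\Lambda$ be a pseudocompact $\Bbbk$-algebra whose radical $\fn$ has finite codimension.

(1) If $u\in\fn$ and both $\Lambda/u\Lambda$ and $\Lambda/\Lambda u$ are finite dimensional, then
$\Lambda$ is a finite $\Bbbk[[u]]$-module on either side.
In particular it is noetherian, of left and right Krull dimension at most $1$.

(2) If $\Lambda$ is noetherian, $u\in\fn$ and $\dim\Lambda/u\Lambda<\infty$, then $\dim\Lambda/\Lambda u<\infty$.

(3) If $\Lambda$ is noetherian of right Krull dimension at most $1$, then there is $u\in\fn$ with $\dim\Lambda/u\Lambda<\infty$.
\end{Lem}

\begin{proof}
(1) If $\Lambda=V+u\Lambda$ with $\dim V<\infty$, then $\Lambda=\Bbbk[[u]]V$ by the completeness.
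The other side is similar.

Now let $\Lambda$ be noetherian, with minimal primes $P_j$.
It has a finite filtration whose factors are finitely generated left modules over the rings $\Lambda_j=\Lambda/P_j$.
Hence $\Lambda/u\Lambda$ is finite dimensional if and only if all the $\Lambda_j/u\Lambda_j$ are.
The same holds on the other side.

(2) We may therefore assume that $\Lambda$ is prime and infinite dimensional.
Then $u\Lambda$ contains a non-zero ideal, so it is essential and $u$ is regular.
The right multiplication by $u$ is an injective endomorphism of the finite left $\Bbbk[[u]]$-module $\Lambda$.
Hence its cokernel is finite dimensional.

(3) Let $N$ be the intersection of those $P_j$ which have infinite codimension.
If there are none, we take $u=0$.
Otherwise, since none of them contains $\fn$, the image of $\fn$ in $\Lambda/N$ is essential.
Take $u\in\fn$ which is regular modulo $N$.
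Then $\Lambda/(N+u\Lambda)$ has finite length, so all the $\Lambda_j/u\Lambda_j$ are finite dimensional.
\end{proof}

\begin{Thm}\label{noetherian}
If $R$ is noetherian, then $\Phi:\cB\to\cC$ has both adjoints.
\end{Thm}

\begin{proof}
By Corollary~\ref{adjoints} and symmetry, it is enough to consider right modules.
The sum $\ft$ of all finite dimensional right ideals is a finite dimensional two-sided ideal, and
$R'=R/\ft$ has no non-zero finite dimensional submodule.
We have $\Hom_R(R/M,R)\subset\ft$.
We fix $i$, write $e=e_i$, and prove that $\Ext^1_R(F_i,R)$ is finite dimensional.

The Calabi-Yau condition enters through the following fact: for $y'\subset y$ in $\cA$,
\begin{equation}\label{surj}
\Ext^1_R(y,R)\to\Ext^1_R(y',R)\quad\text{is surjective.}
\end{equation}
Indeed, by Lemma~\ref{Serre}, it is dual to $E^2(\nu y')\to E^2(\nu y)$, and $E^1(\nu(y/y'))=0$.

Call a finitely generated module {\em critical} if it is infinite dimensional and all its proper quotients are finite dimensional.
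A non-zero submodule of a critical module is critical, and a non-zero homomorphism from a critical module to $R'$ is injective.
So the sum $J$ of the critical submodules of $R'$ is a two-sided ideal, of Krull dimension at most $1$ as a right module.
Let $K=\{x\in R\mid Jx=0\}$.
If $b_1,\dots,b_s$ generate $J$ as a left module, then $x\mapsto(b_jx)$ embeds $R/K$ in $J^s$.
Thus $R/K$, and hence $eRe/eKe$, has right Krull dimension at most $1$.
By Lemma~\ref{parameter}, there is $u\in eMe$ such that
\begin{equation}\label{choice}
\dim eRe/(uRe+eKe)<\infty.
\end{equation}
Here we note that, since $R$ is noetherian, $eRe$ is noetherian and $Re$, $eR$ are finitely generated over $eRe$.
We distinguish two cases.

Suppose first that $\dim eR/uR<\infty$.
Lemma~\ref{parameter}~(2) applied to $eRe$ gives $\dim eRe/eRu<\infty$, hence $\dim Re/Ru<\infty$.
The evaluation at $u$ is a map $\Hom_R(eM,R)\to Re$ whose kernel $\Hom_R(eM/uR,\ft)$ is finite dimensional.
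It sends the image of $\Hom_R(eR,R)$ onto $Ru$.
The quotient of $\Hom_R(eM,R)$ by this image is $\Ext^1_R(F_i,R)$, which is therefore finite dimensional.

Suppose next that $\dim eR/uR=\infty$.
By the ascending chain condition, $eR/uR$ has a critical quotient $Y$.
If $c_1,\dots,c_l$ generate $eR$ over $eRe$, then $Y=\sum Yec_j$, so $\dim Ye=\infty$.
By Nakayama's lemma the chain $\{YM^m\}$ is strictly decreasing, so its intersection is zero by the criticality.
Hence $F_i$ is a direct summand of $YM^m/YM^{m+1}$ for infinitely many $m$.

We have $\Hom_R(YM^m,R')=0$ for all $m$.
Otherwise $YM^m$ embeds in $J$, so $YM^mK=0$ and $Ye$ is a quotient of $eRe/(uRe+eM^mKe)$.
But this is finite dimensional by (\ref{choice}), because the left module $K/M^mK$ is finite dimensional.
Therefore $\Hom_R(YM^m,R)=\Hom_R(YM^m,\ft)$, and the maps
\[
\Ext^1_R(Y/YM^m,R)\to\Ext^1_R(Y,R)
\]
have finite dimensional kernels.
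Their images form an ascending chain in a finitely generated left $R$-module, so they stabilize.
It follows that
\[
\Ext^1_R(Y/YM^m,R)\to\Ext^1_R(Y/YM^{m+1},R)
\]
has finite dimensional cokernel for all large $m$.
By (\ref{surj}), this cokernel is $\Ext^1_R(YM^m/YM^{m+1},R)$, and it contains $\Ext^1_R(F_i,R)$ for infinitely many $m$.
\end{proof}

\section{the deformation algebra of a spherical functor}

We now go in the opposite direction, without any chain condition on $R$.

\begin{Thm}\label{converse}
If $\Phi:\cB\to\cC$ is spherical, then there is $u\in M$ such that $R/uR$ and $R/Ru$ are finite dimensional.
\end{Thm}

\begin{proof}
We will construct a ring of quotients $Q$ in which $M$ generates the unit ideal on either side.
In the case $R=\Bbbk[[t]]$, it is $\Bbbk((t))$.

By Corollary~\ref{adjoints}, the right socle of $R$ is finite dimensional, so it meets some $M^c$ trivially.
Then so does the ideal $\ft=\{x\in R\mid xM^m=0\text{ for some }m\}$.
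Thus $\ft$ is the largest finite dimensional two-sided ideal of $R$, and the symmetric construction gives the same ideal.
Put
\[
R'=R/\ft,\qquad Y_m=\Hom_R(M^m,R')\quad(m\ge0).
\]
Since $R'$ has zero socle, the restrictions give inclusions of bimodules $R'=Y_0\subset Y_1\subset\cdots$.
Their union $Q$ is a ring under composition, containing $R'$ as a subring.
It is the ring of quotients for the Gabriel topology defined by the powers of $M$ (\cite{St}~Chapter~IX).

The kernel of $M\otimes_RM^m\to M^{m+1}$ is annihilated by $M^m$ on the right.
Hence $\Hom_R(M,Y_m)=\Hom_R(M\otimes_RM^m,R')=Y_{m+1}$, and
\begin{equation}\label{Ym}
\Hom_R(R/M,Y_m)=0,\qquad\Ext^1_R(R/M,Y_m)=Y_{m+1}/Y_m.
\end{equation}
In particular the inclusion $Y_m\subset Y_{m+1}$ induces zero on $\Ext^1_R(R/M,\bullet)$.

We claim that $\dim Y_m/R'<\infty$ for all $m$.
Suppose this is true for $m$, so that $Y_m$ is finitely generated and complete.
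For large $l$ we have exact sequences in $\cA$:
\[
0\to\ft\to R/M^l\to R'/R'M^l\to0,\qquad
0\to R'/R'M^l\to Y_m/R'M^l\to Y_m/R'\to0.
\]
Since $Y_mM^{l+m}\subset R'M^l\subset Y_mM^l$, they yield exact sequences
\begin{equation}\label{les}
\begin{gathered}
\Hom(\ft,a[p-1])\to E^p(R',a)\to E^p(R,a),\\
\Hom(Y_m/R',a[p])\to E^p(Y_m,a)\to E^p(R',a).
\end{gathered}
\end{equation}
So $E^p(Y_m,a)$ is finite dimensional for all $a\in\cC$.
By (\ref{Ym}) and Lemma~\ref{Serre}, so is $Y_{m+1}/Y_m\cong E^2(Y_m,\nu F)^*$.
The claim follows by induction.

Next we prove that $QM=Q$.
By the finiteness just obtained,
\[
h^p(a)=\varprojlim_mE^p(Y_m,a)
\]
is a cohomological functor on $\cC$.
Lemma~\ref{Serre}, (\ref{Ym}) and the remark following it give $h^p(F)=0$ for $p\ge2$.
Since $L\oplus G\to G\Phi L$ is an isomorphism, Lemma~\ref{compute} gives
\[
\varprojlim_lE^p(R,\Gamma_l)=\hat H^p(G)=0\qquad(p\le1).
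\]
For $y\in\cA$, Serre duality and Proposition~\ref{tower} give
$\varprojlim_l\Hom(y,\Gamma_l[p])\cong H^{3-p}(\nu y)^*$, which vanishes for $p\ne3$.
Hence (\ref{les}) implies
\[
\varprojlim_lh^p(\Gamma_l)=\varprojlim_m\varprojlim_lE^p(Y_m,\Gamma_l)=0\qquad(p\le1).
\]
By Lemma~\ref{Nakayama}, all the $h^p(F)$ vanish.
For $p=0$ this says $\Hom_R(Q,R/M)=0$, that is, $QM=Q$.

By symmetry, the ring of left quotients $Q'=\varinjlim\Hom_{R^{op}}(M^m,R')$ satisfies $MQ'=Q'$.
Both $Q/R'$ and $Q'/R'$ are unions of finite dimensional bimodules.
So each $q\in Q$ satisfies $M^mq\subset R'$ for some $m$, and defines an element $x\mapsto xq$ of $Q'$.
This gives a homomorphism of bimodules $Q\to Q'$, and similarly we have $Q'\to Q$.
The composition $f:Q\to Q$ fixes $R'$, hence $(f(q)-q)M^m=0$ for $q\in Y_m$, and $f=\text{id}$ by (\ref{Ym}).
Thus $Q'\to Q$ is surjective, and $MQ=Q$.

By the lemma below, there is $u\in M$ whose image is invertible in $Q$.
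For large $m$ we have $u^{-1}M^m\subset R'$ and $M^mu^{-1}\subset R'$.
Therefore $M^m$ is contained both in $uR+\ft$ and in $Ru+\ft$.
\end{proof}

The next lemma is in the spirit of the structure theory of locally compact rings (cf.\ \cite{Wa}).

\begin{Lem}
Let $R'$ be a quotient of $R$ by a finite dimensional ideal, and let $\fn$ be the image of $M$.
Let $Q\supset R'$ be a $\Bbbk$-algebra which is an increasing union of $R'$-subbimodules $Y_m\supset R'$ with
$\dim Y_m/R'<\infty$.
If $Q\fn=\fn Q=Q$, then $Q$ is right artinian and $\fn$ contains a unit of $Q$.
\end{Lem}

\begin{proof}
For each $q\in Q$ there is $c$ such that $q\fn^c$ and $\fn^cq$ are contained in $R'$.
We give $Q$ the topology in which the $\fn^l$ form a basis of neighborhoods of $0$.
Then the multiplications by $q$ are continuous, and $R'$ is open and linearly compact.
We have $Q\fn^l=\fn^lQ=Q$ for all $l$.
Write
\[
1=\sum x_iq_i=\sum q'_jx'_j\qquad(x_i,x'_j\in\fn,\ q_i,q'_j\in Q).
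\]

First we prove that every right ideal $I$ of $Q$ is closed.
Its closure $\bar I$ is a right ideal.
Put $N=\bar I\cap R'$, and take $c$ with $\fn^cq'_j\subset R'$ for all $j$.
If $v\in\bar I\cap\fn^c$, then $v=\sum(vq'_j)x'_j\in N\fn$.
Since $I\cap R'$ is dense in $N$ and $\dim R'/\fn^c<\infty$, there is a finite dimensional subspace $V\subset I\cap R'$
with $N=V+N\fn$.
Then $N\fn^l\subset V\fn^l+N\fn^{l+1}$ for all $l$, and the completeness of $R'$ gives $N=VR'\subset I$.
Any $v\in\bar I$ satisfies $v\fn^l\subset N$ for some $l$, hence $v\in v\fn^lQ\subset I$.

Now let $I_1\supset I_2\supset\cdots$ be right ideals with intersection $I$.
Choose $Y=Y_m$ containing all the $q_i$.
The subspaces $(I_n\cap Y)+R'$ stabilize, since $\dim Y/R'<\infty$.
If $v$ belongs to all of them, then the $(v+R')\cap I_n$ form a decreasing sequence of non-empty closed affine subspaces of $v+R'$.
They have a common point by the linear compactness, so $v\in I+R'$.
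We can thus fix $n$ such that
\[
I_n\cap Y\subset I+R'.
\]
Suppose that some $v\in I_n$ is not in $I+R'$.
Since $v\fn^l\subset R'$ for large $l$, we may assume that $v\fn\subset I+R'$, after multiplying $v$ on the right by an element of $R'$.
Write $vx_i=w_i+r_i$ with $w_i\in I$ and $r_i\in R'$. Then
\[
v-\sum w_iq_i=\sum r_iq_i\in I_n\cap Y\subset I+R',
\]
a contradiction.
Hence $I_n\subset I+R'$, and $I_n=I_nQ\fn^l=I_n\fn^l\subset I+\fn^l$ for all $l$.
Since $I$ is closed, $I_n=I$.
So $Q$ is right artinian.

Write $1=\sum f$ as a sum of primitive orthogonal idempotents of $Q$.
Each $fQf$ is local.
We claim that $fQf\cap\fn$ contains a unit $u_f$ of $fQf$.
Otherwise $fQf\cap\fn$ is contained in the radical of $Q$.
Take a maximal two-sided ideal $P$ with $f\notin P$, and write $1\equiv\sum a_ifb_i$ modulo $P$.
For large $l$, we have $fb_i\fn^la_jf\subset fQf\cap\fn\subset P$ for all $i,j$.
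Hence $\fn^l\subset P$, which contradicts $\fn^lQ=Q$.
Now $\sum u_f\in\fn$ is a unit of $Q$.
\end{proof}

\section{spherical functors on Calabi-Yau threefolds}

We put the preceding results together.

\begin{Thm}\label{main}
Let $\{F_i\}$ be a simple collection of Calabi-Yau type in $\cD$, and let $R$ be the base ring of its versal NC deformation.
Then the following are equivalent:
\begin{enumerate}
\item $\Phi:D^b(\modR)\to\cC$ is spherical.
\item $\cC\subset\cD_F$, and $\Phi:D^b(\modR)\to\cD_F$ is spherical.
\item $R$ is a finite $\Bbbk[[u]]$-module on either side for some $u\in M$.
\item $R$ is noetherian of Krull dimension at most $1$.
\end{enumerate}
If the collection is connected and these conditions fail, then exactly one of the following holds:
\begin{enumerate}
\item[(a)] $\Phi:D^b(\modR)\to\cC$ is an equivalence.
\item[(b)] $R$ is not noetherian, and $\Phi:D^b(\modR)\to\cC$ lacks a left or a right adjoint.
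\end{enumerate}
\end{Thm}

\begin{proof}
(1) and (2) are equivalent by Proposition~\ref{extend}.
Theorem~\ref{converse} and Lemma~\ref{parameter} show that (1) implies (3), and (3) clearly implies (4).

Assume (4).
By Remark~\ref{dual}, we may assume that the collection is connected.
By Theorems~\ref{noetherian} and \ref{dichotomy}, we have only to exclude that $\Phi$ is an equivalence.
If it were, then $E^2(y)=E^3(y)=0$ for all $y\in\cA$ by (\ref{HB}), hence
$\Hom_R(y,R)=\Ext^1_R(y,R)=0$ by Lemma~\ref{Serre}.
By Lemma~\ref{parameter}, there is $u$ as in (3).
The kernel and the cokernel of the left multiplication by $u$ on $R$ are finite dimensional right modules.
So the kernel is zero, and the sequence
\[
0\to R\xrightarrow{\ u\ }R\to R/uR\to0
\]
splits.
Then $R/uR$ embeds in $R$, so it is zero, which contradicts $u\in M$.
This proves (1).

Finally, assume that the collection is connected and that (1) fails.
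If both adjoints exist, then (a) holds by Theorem~\ref{dichotomy}.
Otherwise (b) holds by Theorem~\ref{noetherian}.
\end{proof}

\begin{Thm}\label{global}
Let $X$ be a smooth projective threefold, and let $\{F_i\}$ be a simple collection of coherent sheaves with
$F\otimes\omega_X\cong F$.
Then $\Phi:D^b(\modR)\to D^b(\coh(X))$ is spherical if and only if $\dim R<\infty$.
In this case, the distinguished triangles
\[
\RHom(F_R,a)\otimes_RF_R\to a\to T(a)
\]
define an auto-equivalence $T$ of $D^b(\coh(X))$.
\end{Thm}

\begin{proof}
If $\dim R<\infty$, then $\cD_F=D^b(\coh(X))$ by Corollary~\ref{adjoints} and $G=\RHom(F_R,\bullet)$.
So Theorem~\ref{main} applies.

Conversely, assume that $\Phi$ has a right adjoint on $D^b(\coh(X))$.
Take an ample line bundle $H$ such that each $F_i\otimes H$ has a non-zero section and no higher cohomology,
and put $a=H^{-1}\otimes\omega_X[3]$.
Then $\Hom(y,a)=H^0(X,y\otimes H)^*$ is an exact functor of $y\in\cA$ which is non-zero on every $F_i$.
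Hence $\dim E^0(a)\ge\dim R_m$ for all $m$, and $\dim R<\infty$ by Lemma~\ref{representable}.
\end{proof}

We end with examples.
In the first one, $F_R$ is not a relative spherical object in the sense of \cite{Ka}, although $\Phi$ is a spherical functor.

\begin{Expl}\label{Kronecker}
Let $X$ be a smooth projective threefold with $\omega_X\cong\cO_X$ and $H^1(X,\cO_X)=0$,
containing a smooth rational curve $C$ with normal bundle $\cO(-1)^2$.
Let $F_1=\cO_X$ and $F_2=\cO_C(-d-1)$ for $d\ge1$.
This is a simple collection with $\dim\Ext^1(F_1,F_2)=d$, and the other three groups $\Ext^1(F_i,F_j)$ vanish.
So $R$ is the path algebra of the quiver with two vertices and $d$ parallel arrows, and $F_R=N\oplus F_2$ for the universal extension
\[
0\to F_2^d\to N\to\cO_X\to0.
\]
We have $\Hom(F_1,F_R)=H^0(X,F_R)=0$, and
$\Ext^2(F_R,F_1)\cong H^1(X,F_R)^*$ has dimension $d^2+d-1$.
Nevertheless $\Phi$ is spherical by Theorem~\ref{global}.
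\end{Expl}

\begin{Expl}
Let $\Bbbk=\mathbf C$, and consider a finite quiver with a potential $W$.
The finite dimensional derived category of its complete Ginzburg algebra is Calabi-Yau of dimension $3$ (\cite{Ke}, \cite{KY}).
The simple modules at the vertices form a simple collection, and $R$ is the complete Jacobian algebra.
So Theorem~\ref{main} decides when the restriction from the Jacobian algebra to the Ginzburg algebra is spherical.
We compose paths from left to right.

(1) Take a loop $t$ at the vertex $1$, arrows $a:1\to2$ and $b:2\to1$, and $W=tab$.
The relations are $ab=bt=ta=0$, and $R$ has a topological basis $e_1,e_2,a,b,ba,t,t^2,\dots$.
It is finite over $\Bbbk[[t]]$ on either side, hence $\Phi$ is spherical.
The socle of $R$ contains $a$, and the projection $e_1M=tR\oplus aR\to tR\subset R$ does not extend to $e_1R$.
So $E^p(F)\ne0$ in each of the three degrees $p=0,2,3$.

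(2) Delete $b$ and take $W=0$.
Then $\dim M^m/M^{m+1}=2$ for all $m$, but the right socle contains all the $t^ma$.
We are in case (b).
Thus condition (4) of Theorem~\ref{main} cannot be replaced by the linear growth of $\dim R_m$.

(3) For three loops and $W=xyz-xzy$, we have $R=\Bbbk[[x,y,z]]$, and we are in case (a).
This is the deformation algebra of a point on a threefold.
\end{Expl}

\begin{Expl}\label{higher}
Let $n\ge4$, and let $X$ be the product of a K3 surface and a smooth hypersurface of degree $n$ in $\mathbf P^{n-1}$.
Then $\dim X=n$, $\omega_X\cong\cO_X$ and $H^1(X,\cO_X)=0$.
For $F=\cO_X$ we have $R=\Bbbk$, while $H^*(X,\cO_X)$ has dimension $4$.
The cotwist of $\Phi$ is the tensor product with a graded vector space of dimension $3$,
so $\Phi$ is neither spherical nor fully faithful.
\end{Expl}

\end{document}
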